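\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}

\newcommand{\bb}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\case}[1]{\paragraph*{\textnormal{\textit{#1}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{1-String Representation of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the closed surfaces $S$ for which every graph embedded in $S$ is the intersection graph of curves in $S$ that pairwise cross at most once. They are the sphere, the projective plane, the torus and the Klein bottle. This answers a question of Chalopin, Gon\c{c}alves and Ochem, who settled the sphere. For all other surfaces there are bipartite counterexamples, and the number of handles that must be added to represent all embedded graphs is linear in the genus.
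\end{abstract}

\section{Preliminaries}

A \emph{string representation} of a graph $G$ in a surface $S$ consists of a simple curve $\bb{v}\subseteq S$ for every vertex $v$, such that two curves meet exactly if their vertices are adjacent. Every common point must be a proper crossing; curves may not merely touch. It is a \emph{1-string representation} if no two curves have more than one common point. Our graphs are simple and our curves are piecewise linear. Unless stated otherwise, surfaces are compact, connected and without boundary. We write $\chi(S)$ for the Euler characteristic and $g=2-\chi(S)$ for the Euler genus.

Planar graphs have string representations in the plane~\cite{EET}. The construction works in any surface, but it spends two crossings on every edge. One crossing per edge is much harder to achieve. It was achieved for planar graphs in 2007 by Chalopin, Gon\c{c}alves and Ochem~\cite{CGO}, as a step towards Scheinerman's conjecture that line segments suffice. Chalopin and Gon\c{c}alves then proved the conjecture itself~\cite{CG}. Biedl and Derka obtained 1-string representations by orthogonal curves with two bends, first for 4-connected planar graphs~\cite{BD1} and then for all planar graphs~\cite{BD2}. Gon\c{c}alves, Isenmann and Pennarun reduced the curves to L-shapes~\cite{GIP}.

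The planar case is thus well understood. At the end of~\cite{CGO}, the authors ask whether their theorem extends to other surfaces: does every graph embedded in $S$ have a 1-string representation in $S$? There is work on string graphs in surfaces~\cite{Gav,Karol}, and on representations by horizontal and vertical segments in the torus~\cite{KP,MR}. To our knowledge, however, the question has not been answered for any surface other than the sphere.

\paragraph*{Our results:}
We answer the question for every surface.

\begin{theorem}
\label{thm:main}
Let $S$ be a surface. Every graph that embeds in $S$ has a 1-string representation in $S$ if and only if $\chi(S)\ge 0$, that is, if and only if $S$ is the sphere, the projective plane, the torus or the Klein bottle.
\end{theorem}

In particular, the analogue of Scheinerman's conjecture for geodesic segments that cross at most once fails on every hyperbolic surface. We also determine, up to a constant factor, how much the surface has to be enlarged.

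\begin{theorem}
\label{thm:handles}
There is a constant $c>0$ such that the following holds for every surface $S$ of Euler genus $g\ge3$.
\begin{enumerate}
\item Some bipartite graph embeds in $S$, but has no 1-string representation in a surface obtained from $S$ by adding fewer than $cg$ handles.
\item Every graph that embeds in $S$ has a 1-string representation in a surface obtained from $S$ by adding at most $16g$ handles.
\end{enumerate}
\end{theorem}

The obstruction is that a curve has only two ends. The count in Section~\ref{sec:negative} shows that the ends run out when $\chi<0$. When $\chi=0$ the same count is tight, so we cannot afford to cut the surface open and spend ends on repairing the cut. We therefore turn the problem into a tiling problem that accounts for every end, and we tile the surface in layers that close up exactly.

The treatment of discs builds on the planar proofs, which go back to Whitney's theorem on Hamiltonian cycles~\cite{Whitney}. Lemma~\ref{lem:disc}(a) is a topological form of the key lemma of~\cite{BD1} (see also~\cite{CGO}), and the drawing of our tiles uses the tangling technique of~\cite{BD2}. Separating triangles are handled with a variant of the private regions of~\cite{CGO,FKMU,BD2,GIP}. The main new ingredients are the tilings of annuli and the way in which they are closed up in Section~\ref{sec:closed}.

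\section{1-String Representations from Tilings}
\label{sec:def}

A \emph{triangulation} of a surface, possibly with boundary, is a simple graph embedded in it that contains the boundary and whose faces are triangles. Extending the term from~\cite{CGO}, we call it a \emph{W-triangulation} if every contractible 3-cycle bounds a face. A \emph{W-disc} is a W-triangulation of a closed disc. A \emph{chord} is an interior edge with both ends on the boundary. We often use that, in a W-disc, the neighbours of a boundary vertex form an induced path.

\begin{definition}[Comb]
An \emph{open comb} is a triangulated polygon with vertices $x_0,\dots,x_k$ and $z_1,\dots,z_m$, where $k\ge0$ and $m\ge1$, and with faces
\[
z_1x_{i-1}x_i\quad(1\le i\le k)\qquad\text{and}\qquad x_kz_jz_{j+1}\quad(1\le j<m).
\]
The edges $x_iz_1$ and $x_kz_j$ are its \emph{spokes}, and the others are its \emph{rim edges}. Its \emph{first spoke} is the ordered pair $(x_0,z_1)$ and its \emph{last spoke} is $(x_k,z_m)$. The comb \emph{owns} all its spokes and a chosen set of rim edges. It \emph{charges} each of its vertices once, except for $x_0$.
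\end{definition}

Owning an edge will mean providing its crossing, and charging a vertex will mean using one end of its curve. An open comb $T$ with last spoke $(s,z)$ can be continued across that spoke in three ways. Let $szu$ be the face on the other side.
\begin{itemize}
\item We \emph{extend} $T$ by $u$ if we add this face and set $z_{m+1}:=u$. The result is an open comb. Unless stated otherwise, it owns the new rim edge.
\item We \emph{close} $T$ by $u$ if we add this face without owning a new edge or making a new charge. The result is a \emph{closed comb}, which cannot be continued.
\item Suppose that an open or closed comb $T'$ on the other side has first spoke $(s,z)$. We \emph{splice} $T$ and $T'$ by taking their union. It owns the edges and makes the charges of $T$ and $T'$, except that the two ownerships of $sz$ count as one, and so do the two charges on $z$.
\end{itemize}
The open comb with $k=0$ and $m=1$ is a single edge; we use it only to extend or close it. Thus a single face can be a closed comb that owns any one of its edges and charges only one chosen end of that edge.

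\begin{definition}[Tiling]
A \emph{tile} is a comb or the splice of two combs. A \emph{tiling} of a triangulation is a partition of its faces into tiles. Boundary vertices or edges of a tile may coincide in the surface; charges and ownerships are then counted with multiplicity. A tiling is \emph{light} if it owns no edge twice, charges every interior vertex at most twice, and charges every boundary vertex at most once. It is \emph{complete} if it is light and owns every edge.
\end{definition}

The positive part of Theorem~\ref{thm:main} rests on the following lemma, which is proved in Sections~\ref{sec:discs} and~\ref{sec:closed}.

\begin{lemma}
\label{lem:key}
Every W-triangulation of the projective plane, the torus or the Klein bottle has a complete tiling.
\end{lemma}

We first explain how tilings yield curves. A \emph{private arc} for a face $abc$ starts at the crossing of two of the curves $\bb a,\bb b,\bb c$, ends on the third, and meets the curves nowhere else. A representation \emph{has private arcs} if there are pairwise disjoint private arcs for all faces, none of which ends at a crossing.

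\begin{lemma}
\label{lem:draw}
A triangulation of $S$ with a complete tiling has a 1-string representation in $S$ with private arcs.
\end{lemma}

\begin{proof}
Draw an open comb in the rectangle $[-2,k+1]\times[-m,2]$ as follows (see Figure~\ref{fig:comb}).
\begin{itemize}
\item The piece $\bb{x_0}$ runs from $(0,-m)$ to $(0,2)$.
\item For $i\ge1$, the piece $\bb{x_i}$ runs from $(i,-m)$ to $(i,1/i)$. If $x_{i-1}x_i$ is owned, it then turns left and stops just after crossing $\bb{x_{i-1}}$.
\item The piece $\bb{z_1}$ runs from $(k+1,0)$ to $(-1,0)$.
\item For $j\ge2$, the piece $\bb{z_j}$ runs from $(k+1,1-j)$ to $(k-1/j,1-j)$. If $z_{j-1}z_j$ is owned, it then turns up and stops just after crossing $\bb{z_{j-1}}$.
\end{itemize}
If the comb is closed by $u$, add a small piece $\bb u$ that cuts off the bottom right corner. There is one crossing for each owned edge, and there is no other intersection.

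The private arc of $z_1x_{i-1}x_i$ starts at $(i-1,0)$ and runs slightly above $\bb{z_1}$ to $\bb{x_i}$, passing over the tip of $\bb{z_2}$ if necessary. The private arc of $x_kz_jz_{j+1}$ starts at $(k,1-j)$, runs slightly below $\bb{z_j}$ almost to the right side, and drops onto $\bb{z_{j+1}}$. The face $x_kz_mu$ is treated in the same way.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.75,every node/.style={font=\small}]
\begin{scope}[shift={(-5.6,.5)}]
\coordinate (z1) at (0,0); \coordinate (x0) at (-2,0);
\coordinate (x1) at (-1.7,-1.3); \coordinate (x2) at (-.8,-2);
\coordinate (x3) at (.6,-1.8); \coordinate (z2) at (1.4,.1);
\coordinate (z3) at (2.3,-.9); \coordinate (u) at (2.3,-2.2);
\draw[very thick] (x0)--(z1)--(x1) (x2)--(z1)--(x3) (z2)--(x3)--(z3);
\draw (x0)--(x1)--(x2)--(x3) (z1)--(z2)--(z3);
\draw[dotted] (x3)--(u)--(z3);
\node[left] at (x0) {$x_0$}; \node[left] at (x1) {$x_1$};
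\node[below] at (x2) {$x_2$}; \node[below] at (x3) {$x_3$};
\node[above] at (z1) {$z_1$}; \node[above] at (z2) {$z_2$};
\node[right] at (z3) {$z_3$}; \node[right] at (u) {$u$};
\end{scope}
\draw[gray] (-1.2,-3) rectangle (4.5,2);
\draw[thick] (0,-3)--(0,2);
\draw[thick] (1,-3)--(1,1.5)--(-.2,1.5);
\draw[thick] (2,-3)--(2,1.1)--(.8,1.1);
\draw[thick] (3,-3)--(3,.7)--(1.8,.7);
\draw[thick] (4.5,0)--(-.7,0);
\draw[thick] (4.5,-1)--(2.4,-1)--(2.4,.14);
\draw[thick] (4.5,-2)--(2.7,-2)--(2.7,-.85);
\draw[thick] (4,-3)--(4,-2.6)--(4.5,-2.6);
\foreach \i in {0,1,2} \draw[dashed] (\i,0)--(\i+.2,.32)--(\i+1,.32);
\draw[dashed] (3,0)--(3.2,-.2)--(4.2,-.2)--(4.2,-1);
\draw[dashed] (3,-1)--(3.2,-1.2)--(4.2,-1.2)--(4.2,-2);
\draw[dashed] (3,-2)--(3.2,-2.2)--(4.2,-2.2)--(4.2,-2.6);
\foreach \i in {0,1,2,3} \node[below] at (\i,-3) {$\mathbf{x_{\i}}$};
\foreach \j in {1,2,3} \node[right] at (4.5,1-\j) {$\mathbf{z_{\j}}$};
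\node[right] at (4.5,-2.6) {$\mathbf u$};
\end{tikzpicture}
\caption{A closed comb with its spokes in bold (left), and its drawing with the private arcs dashed (right).}
\label{fig:comb}
\end{figure}

Now consider a splice of $T$ and $T'$. If $T$ has $m=1$, the splice is itself a comb, with the two $x$-paths concatenated. Otherwise take a box in the drawing of $T$ that contains the crossing of $\bb{x_k}$ and $\bb{z_m}$, reaches the bottom and right sides, and meets no other piece. Put the drawing of $T'$ in this box, so that $\bb{x'_0}$ continues $\bb{x_k}$ and the left end of $\bb{z'_1}$ joins what remains of $\bb{z_m}$. All private arcs can still be drawn as above.

In every case the pieces reach the boundary of the rectangle in the cyclic order of the corners of the tile. The piece of a charged corner reaches it once. The piece of an uncharged corner reaches it twice, at consecutive points.

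Choose a small disc around every vertex of the triangulation. Place each drawing inside its tile, and lead the pieces without crossings to the discs at the corresponding corners. On the boundary of the disc of $v$ we now see at most two single points and some pairs of consecutive points. Draw an arc in the disc that ends at the single points, or inside the disc if there are fewer than two. For each pair, push a finger from this arc to the pair, and replace the tip of the finger by the piece attached there. This joins all pieces of $v$ into one simple curve and creates no intersections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\chi(S)<0$, the claim is part of Theorem~\ref{thm:handles}(1), which is proved in Section~\ref{sec:negative}. The sphere is covered by~\cite{CGO}. Let $S$ be one of the other three surfaces.

Every graph embedded in $S$ is an induced subgraph of a triangulation of $S$. Indeed, make the embedding cellular by adding subdivided edges, line every face with a long cycle of new vertices, triangulate the collar, and cone off the cycle. So it suffices to show that every triangulation $G$ has a 1-string representation with private arcs. We use induction on the number of vertices. For a W-triangulation, apply Lemmas~\ref{lem:key} and~\ref{lem:draw}.

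Otherwise, let $H$ be a minimal disc that is bounded by a 3-cycle $abc$ and is not a face. Delete its interior and apply induction. Say that the private arc of $abc$ leads from $\bb a\cap\bb c$ to $\bb b$. The boundary of a small neighbourhood $U$ of this arc meets the curves in the cyclic order $c,a,c,b,b,a$.

Let $a=z_1,z_2,\dots,z_m,b$ be the neighbours of $c$ in $H$, where $m\ge2$. The faces at $c$ form a comb with $k=0$ and $x_0=c$, closed by $b$; let it own its rim edges. By minimality, $H-c$ is a W-disc in which $z_1,\dots,z_m$ is an induced path. Lemma~\ref{lem:disc}(a) below gives a light tiling of $H-c$ that owns the interior edges and $z_mb$, and charges neither $a$ nor $b$.

Draw these tiles in the disc $H$ as in Lemma~\ref{lem:draw}, leading the unused ends of $\bb a,\bb b,\bb c$ to the boundary. Also prolong the left end of $\bb{z_1}$ to the boundary, which it reaches between the two ends of $\bb c$. The boundary order is now $c,a,c,b,b,a$, and the crossings are those of $ac$ and of the interior edges of $H$. All faces of $H$ have private arcs. Substitute this drawing for the contents of $U$.
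\end{proof}

\section{Tilings of Discs and Annuli}
\label{sec:discs}

Let the boundary of a W-disc $D$ consist, in this order, of a \emph{left path} $\ell_0,\dots,\ell_p$, a \emph{special edge} $\ell_pr_0$, a \emph{right path} $r_0,\dots,r_q$, and a \emph{top path} from $B:=r_q$ back to $A:=\ell_0$. Here $p,q\ge0$.

\begin{lemma}
\label{lem:disc}
Suppose that the left path and the right path are induced in $D$.
\begin{enumerate}
\item[(a)] If $p+q\ge1$ and the top path is induced, then $D$ has a light tiling that owns exactly the interior edges and the special edge, and charges neither $A$ nor $B$.
\item[(b)] Suppose that the top path is $B,z,A$, and that $z$ is adjacent to none of $r_0,\dots,r_{q-1}$. Then $D$ has a light tiling that owns exactly the interior edges, the special edge, $Az$ and $Bz$, and does not charge $A$. One tile is an open comb with first spoke $(A,z)$ and last spoke $(B,z)$. If the whole path $\ell_0,\dots,\ell_p,r_0,\dots,r_q$ is induced, we may also choose to leave the special edge unowned.
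\end{enumerate}
\end{lemma}

A \emph{lens} is a W-disc bounded by two induced paths with the same ends. Both paths then have length at least two. Hence (a) applies to a lens, with the two ends as $A$ and $B$ and with any boundary edge as the special edge.

\begin{proof}
We prove both parts together, by induction on the number of faces. We always use the first case that applies.

\case{Case 1: There is a chord $\ell_ir_j$.}
Cut $D$ along it. Tile the part that contains the special edge by (a), with the chord as its top path. This charges neither $\ell_i$ nor $r_j$. In the other part, take the chord as the special edge and use the same statement as for $D$. For (a), the chord is not $AB$ because the top path is induced, so the condition $p+q\ge1$ persists.

\case{Case 2: We are in (b) and $q=0$.}
The path $L=(\ell_0,\dots,\ell_p,r_0)$ is induced, and so is the path $X=(x_0,\dots,x_k)$ of neighbours of $z$, where $x_0=A$ and $x_k=B$. The faces at $z$ form an open comb with $z_1=z$ and $m=1$.

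By planarity, the common vertices of $L$ and $X$ appear in the same order on both paths. So $D-z$ is a chain of common edges and lenses. Tile each lens by (a). Its special edge is $\ell_pr_0$ if it contains this edge and the edge is to be owned; otherwise choose an edge on $X$. The comb owns those edges of $X$ that are to be owned and are not owned by a lens.

The common vertices other than $A$ are charged only by the comb, and the other vertices of $L$ only by a lens. The remaining vertices of $X$ are interior in $D$ and are charged at most twice.

\medskip
From now on $q\ge1$; in (a) this can be arranged by exchanging left and right. Put $s:=r_0$.

\case{Case 3: There is a chord $sw$.}
Then $w$ is an inner vertex of the top path, so we are in (a). Cut along the chord and apply (a) to both parts. The part with the special edge keeps its left path and gets the right path $s,w$. It charges neither $A$ nor $w$. In the other part, the left path is the single vertex $s$, the special edge is $sw$, the right path is the old top path from $w$ to $B$, and the top path is the old right path. It charges neither $s$ nor $B$.

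\case{Case 4: There is no chord at $s$.}
Let $\ell_p,u_1,\dots,u_m,r_1$ be the neighbours of $s$ in order. The vertices $u_1,\dots,u_m$ are interior. If $m=0$, then $\ell_pr_1$ is an edge and not a chord. So $D$ is a single face and we are in (a). Use the closed comb that owns the special edge and charges $s$.

If $m\ge1$, let $j$ be maximal such that $u_j$ has a neighbour on the left path, and let $\ell_i$ be its first such neighbour. Apply (b) with $q=0$ and $z=u_j$ to the disc bounded by $\ell_i,\dots,\ell_p,s,u_j$. If the special edge is to be left unowned, this can be done here, since $\ell_i,\dots,\ell_p,s$ is induced. Extend the resulting open comb by $u_{j+1},\dots,u_m$ and close it by $r_1$.

What remains is a W-disc with left path $\ell_0,\dots,\ell_i,u_j,\dots,u_m$, special edge $u_mr_1$, right path $r_1,\dots,r_q$, and the old top path. The new left path has an edge, and it is induced by the choice of $i$ and $j$. So induction applies. Each of $u_j,\dots,u_m$ is charged once by the comb and at most once in the remaining disc. The vertices $\ell_{i+1},\dots,\ell_p,s$ are charged only in the first disc, and $\ell_i$ is not charged there. Hence the tiling is light, and it owns the required edges.
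\end{proof}

A \emph{sector} is a W-disc with boundary cycle $y,u_0,\dots,u_j,z$, where $j\ge0$, the path $u_0,\dots,u_j$ is induced, and $z$ is adjacent to none of $u_0,\dots,u_{j-1}$. Sectors can be tiled one after another.

\begin{lemma}
\label{lem:sector}
Suppose that an open comb outside a sector has last spoke $(u_0,y)$. By continuing this comb and adding tiles, we can tile the sector so that it ends with an open comb with last spoke $(u_j,z)$. The newly owned edges are the interior edges, $yz$ and $u_jz$, each owned once. There are at most two new charges on each interior vertex, at most one on each of $u_1,\dots,u_j,z$, and none on $y$ and $u_0$.
\end{lemma}

\begin{proof}
If $j=0$, the sector is a face, and we extend the comb by $z$. Otherwise $u_0$ has no chord. Let $y=w_0,w_1,\dots,w_d,u_1$ be its neighbours. Extend the comb by $w_1,\dots,w_d$ and close it by $u_1$. Apply Lemma~\ref{lem:disc}(b) to the rest, with left path $w_0,\dots,w_d$ and right path $u_1,\dots,u_j$.
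\end{proof}

\begin{lemma}
\label{lem:layer}
Consider a W-triangulation of an annulus with boundary cycles $C$ and $C'$. Suppose that no chord has both ends on $C$, and that every vertex of $C'$ has a neighbour on $C$. Then there is a light tiling that owns exactly the edges not on $C$.
\end{lemma}

\begin{proof}
In the universal cover, $C$ lifts to an induced two-way infinite path, which we direct. For every vertex on the lift of $C'$, take the edge to its first neighbour on this path. These edges cut the cover into a periodic sequence of sectors, and some of them have $j\ge1$. In such a sector, the outgoing open comb of Lemma~\ref{lem:sector} does not depend on the incoming one. We can therefore apply that lemma periodically to all sectors and project the result. Each boundary vertex can be charged by only one sector.
\end{proof}

\section{Tilings of Closed Surfaces}
\label{sec:closed}

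We now prove Lemma~\ref{lem:key}. Let $G$ be a W-triangulation of $S$. We start with the torus and the Klein bottle; the projective plane is Case~3 below.

Let $Z$ be an infinite cylinder that covers $S$, with deck group generated by a map $\sigma$ that moves points towards the \emph{upper} end. For the Klein bottle, $\sigma$ is a glide reflection. Lift $G$ to $Z$. A closed walk in $G$ has \emph{degree} $i$ if it lifts to a walk from some $v$ to $\sigma^iv$. Let $\lambda$ be the minimum of length divided by degree, over the closed walks of positive degree. Closed walks decompose into cycles and edges traversed back and forth, so the minimum is attained by a cycle $K$.

\begin{observation}
\label{obs:lambda}
For the torus, $Z$ can be chosen so that $\lambda$ is an integer. For the Klein bottle, either $\lambda$ is an integer, or $K$ has degree $2$ and odd length $2\lambda\ge3$.
\end{observation}

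\begin{proof}
A simple closed curve on the Klein bottle has degree $0$, $\pm1$ or $\pm2$~\cite{Lickorish}. This gives the second claim.

The first claim is a form of the integrality used in~\cite{Schrijver}; we include a proof. Consider the antisymmetric functions $\eta$ on directed edges with $|\eta|\le1$ that sum to zero around every face. The torus is orientable, so these are the circulations with unit capacities in the dual graph, and they form an integral polytope. Choose an integral $\eta$ that maximizes the sum along a fixed non-contractible cycle. The maximum is positive.

The edges with $\eta=1$ contain a directed cycle. Otherwise some function $\varphi$ on the vertices increases strictly along all of them. For small $\varepsilon>0$, the function $\eta(uv)-\varepsilon(\varphi(v)-\varphi(u))$ then has the same sums along cycles, and its absolute values are less than $1$. Scaling it up contradicts maximality.

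Summing $\eta$ defines a homomorphism from $\pi_1(S)$ onto $\lambda\mathbb Z$, for some integer $\lambda\ge1$. Let $Z$ be the cover given by its kernel. A closed walk of degree $i$ has $\eta$-sum $i\lambda$, and hence length at least $i\lambda$. The directed cycle above attains equality.
\end{proof}

Fix a vertex $v_0$ on a lift of $K$. For a vertex $v$ of $Z$, define
\[
f(v):=\min_{i\in\mathbb Z}\bigl(i\lambda+\operatorname{dist}(\sigma^iv_0,v)\bigr).
\]
The terms lie in $\frac12\mathbb Z$, and they are bounded below because $\operatorname{dist}(\sigma^iv_0,v_0)\ge|i|\lambda$. So the minimum exists. We have $f(\sigma v)=f(v)+\lambda$, and $f$ changes by at most $1$ along an edge. It follows that $f$ increases by exactly $1$ at every step along a lift of $K$.

Subtracting the degree of $K$ from $i$ does not increase the term, so the minimum is attained for arbitrarily negative $i$. Hence every vertex starts an infinite \emph{descending path}, on which $f$ drops by $1$ at every step and which eventually follows a lift of $K$.

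For $t\in\frac12\mathbb Z$, consider the non-contractible cycles of $Z$ on which $f\le t$. Let the \emph{front} $C_t$ be one whose upper side is inclusion-minimal. It exists because $f$ tends to $\pm\infty$ at the two ends of $Z$.

\begin{observation}
\label{obs:front}
No edge above $C_t$ has both ends on $C_t$. All vertices of $C_t$ have $f>t-1$, and all vertices strictly above $C_t$ have $f>t$.
\end{observation}

\begin{proof}
An edge as in the first claim would give a higher cycle. Next let $vv'$ be an edge of $C_t$ with $f(v)\le t-1$. The third vertex of the face above it has $f\le t$, and by the first claim it is not on $C_t$. A detour through it again gives a higher cycle. Finally, a descending path from a vertex strictly above $C_t$ with $f\le t$ would meet $C_t$ in a vertex with $f\le t-1$.
\end{proof}

Thus the whole subgraph induced by $\{f\le t\}$ lies on or below $C_t$. In particular $C_t$ is unique, the fronts move upwards as $t$ grows, and $\sigma C_t=C_{t+\lambda}$. It suffices to find a complete tiling of $Z$ that is invariant under $\sigma$.

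\case{Case 1: $\lambda$ is an integer.}
Then $f$ is integral, and $f=t$ on $C_t$ for every integer $t$. Every vertex of $C_{t+1}$ has a neighbour with $f=t$, which must lie on $C_t$. So Lemma~\ref{lem:layer} applies to the annulus between $C_t$ and $C_{t+1}$. Tile these annuli for $0\le t<\lambda$ and repeat with period $\sigma$. The edges of a front are owned from below, and its vertices are charged at most once from each side. This settles the torus.

\case{Case 2: $\lambda$ is not an integer.}
Now $S$ is the Klein bottle, and $K$ lifts to two disjoint infinite paths. The function $f$ is integral on one of them and not on the other. They cut $Z$ into two strips $Z_1$ and $Z_2$. Since $\sigma$ exchanges the paths and reverses orientation, it maps each strip to itself.

The front $C_t$ meets each of the two paths in exactly one vertex. Let $N_t$ be the set of its vertices with $f=t$, and let $O_t$ be the set of those with $f=t-\frac12$. Below $C_t$, descending paths connect all of $N_t$ to one lift of $K$ and all of $O_t$ to the other. These two systems are disjoint, because $f$ has different fractional parts on them. By planarity, $N_t$ and $O_t$ are subpaths of $C_t$. So $C_t$ has two \emph{mixed} edges between them, one in each strip.

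By Observation~\ref{obs:front}, $O_{t+1/2}$ is a subpath of $N_t$, and $N_{t+1/2}$ lies strictly above $C_t$. The faces between $C_t$ and $C_{t+1/2}$ therefore form a W-disc $D_t$. (If $O_{t+1/2}$ is a single vertex, we regard it as two boundary vertices of $D_t$.) The boundary of $D_t$ consists of a lower path and an upper path,
\[
a_0,\dots,a_\alpha,\ o_0,\dots,o_r,\ b_0,\dots,b_\beta
\qquad\text{and}\qquad
a_0,\ n_1,\dots,n_m,\ b_\beta,
\]
where the $o_i$ form $O_t$, the $n_i$ form $N_{t+1/2}$, and $\alpha,\beta\ge0$. The lower path is induced in $D_t$, and every $n_i$ has a neighbour in $O_t$.

This notation depends on a choice of direction. We say that $D_t$ \emph{enters} in the strip that contains the mixed edges $a_\alpha o_0$ and $a_0n_1$, and \emph{exits} in the strip that contains $o_rb_0$ and $n_mb_\beta$.

Given the direction, cut $D_t$ along the edges that join each $n_i$ to its first neighbour in $O_t$. Tile the first part by Lemma~\ref{lem:disc}(b), with $A=a_0$, $z=n_1$ and special edge $a_\alpha o_0$. We are free to own this special edge or not. The following parts are sectors, which we tile by Lemma~\ref{lem:sector}. This leaves a last part $P_t$, with boundary $n_m,o_h,\dots,o_r,b_0,\dots,b_\beta$, and an open comb with last spoke $(o_h,n_m)$.

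The \emph{plain} tiling of $P_t$ is as follows. Let $n_m=w_0,\dots,w_d,u$ be the neighbours of $o_h$ in $P_t$. Extend the comb by $w_1,\dots,w_d$ and close it by $u$. If $u=b_\beta$, then $P_t$ is a face and we are done. Otherwise tile the rest by Lemma~\ref{lem:disc}(a), with $A=n_m$, $B=b_\beta$ and special edge $w_du$.

We obtain a light tiling of $D_t$ that charges neither $a_0$ nor $b_\beta$. It owns the interior edges, the edges of $N_{t+1/2}$, the edge $a_0n_1$, and optionally $a_\alpha o_0$. Suppose that all $D_t$ are tiled like this. A vertex of a front is an inner vertex of exactly one upper path and one lower path, so it is charged at most twice. Every edge that is not mixed is owned once. By using the option, we can also own a mixed edge exactly once, unless both discs containing it exit in its strip.

Alternating the directions would thus finish the proof, but a period consists of an odd number $2\lambda$ of discs. We distinguish two sub-cases.

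\case{Case 2(a): Some $D_t$, when directed to exit in $Z_2$, has $\beta=0$.}
Direct $D_{t+1/2},D_{t+1},\dots,D_{t+\lambda}$ alternately, so that the first and the last exit in $Z_2$, and repeat with period $\sigma$. Then $D_t$ and $D_{t+1/2}$ exit in $Z_2$, while $D_{t-1/2}$ enters there because $2\lambda\ge3$. Up to $\sigma$, the only edge left unowned is the edge $n_mb_0$ of $D_t$.

Since $\beta=0$, the part $P_t$ is a sector with $y=n_m$ and $z=b_0$. Replace its plain tiling by the one from Lemma~\ref{lem:sector}. Now $n_mb_0$ is owned, but there is one ownership of $o_rb_0$ and one charge on $b_0$ too many. The sector ends with an open comb with last spoke $(o_r,b_0)$. This pair is the pair $(a_0,n_1)$ of $D_{t-1/2}$, so it is the first spoke of a comb on the other side. Splicing the two combs removes both excesses.

\case{Case 2(b): Every $D_t$, when directed to exit in $Z_2$, has $\beta\ge1$.}
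Direct all discs in this way and never use the option. The mixed edges in $Z_1$ are then owned once. We change the tiling of every $P_t$.

The vertices of $P_t-O_t$ that have a neighbour among $o_h,\dots,o_r$ carry a walk from $n_m$ to $b_0$, obtained by going around $o_h,\dots,o_r$ in turn. Let $W_t$ be a shortest path from $n_m$ to $b_0$ through such vertices. It is induced, and it avoids $b_1,\dots,b_\beta$ because the lower path is induced. It splits $P_t$ into two discs.

The disc between $W_t$ and $O_t$ is cut into sectors by the edges to first neighbours in $O_t$. Tile them by Lemma~\ref{lem:sector}. This owns the edges of $W_t$ and the mixed edge $o_rb_0$, and it ends with an open comb with last spoke $(o_r,b_0)$. Do this for every $t$. All mixed edges are now owned once.

The other disc $R_t$ is bounded by $W_t$, the path $b_0,\dots,b_\beta$ and the edge $b_\beta n_m$. The pair $(b_\beta,n_m)$ of $D_t$ is the pair $(o_r,b_0)$ of $D_{t+1/2}$. So it is the last spoke of an open comb, which we continue \emph{downwards} into $R_t$. Let $n_m=w_0,\dots,w_d,b_{\beta-1}$ be the neighbours of $b_\beta$ in $R_t$. Extend the comb by $w_1,\dots,w_d$ and close it by $b_{\beta-1}$.

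Let $X$ be the induced path $w_0,\dots,w_d$, and let $w$ be its last vertex on $W_t$. Between $w_0$ and $w$, the paths $X$ and $W_t$ enclose a chain of common edges and lenses. Tile every lens with a special edge on $X$. If $w=w_d$ and $\beta=1$, then $wb_0$ is an edge of $W_t$ and no face is left. Otherwise one W-disc is left. Tile it by Lemma~\ref{lem:disc}(a), with left path $w,\dots,w_d$ on $X$, right path $b_{\beta-1},\dots,b_0$, and top path on $W_t$. Let the comb own exactly those edges of $X$ that are neither on $W_t$ nor special in a lens.

Every interior edge of $R_t$ is now owned once. The tiling of $R_t$ puts no new charge on $n_m$, $b_0$ or $b_\beta$, at most one on every other boundary vertex, and at most two on every interior vertex. So the inner vertices of $W_t$ are charged at most twice, and $b_0$ receives one charge from $P_t$, in its last sector. Hence the bounds on the charges are the same as for the plain tiling, and the tiling of $Z$ is complete.

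\case{Case 3: $S$ is the projective plane.}
Lift $G$ to the sphere and denote antipodes by primes. Let $L\ge3$ be the length of a shortest non-contractible cycle of $G$. If $L$ is odd, let $\rho$ be a vertex on the lift of this cycle. If $L$ is even, let $\rho$ be a face incident to an edge of the lift. The distance from $\rho$ to $\rho'$ is $L$ or $L-1$, respectively, so it equals $2k+1$ for some $k\ge1$.

Let $f$ be the distance from $\rho$. For integers $t\le k$, define $C_t$ as before, using the cycles that separate $\rho$ from $\rho'$. We start at $t=0$ if $\rho$ is a face and at $t=1$ if it is a vertex. The first front is then the boundary of $\rho$ or the cycle of its neighbours. Observation~\ref{obs:front} holds with the same proof, where descending paths now end at $\rho$.

The disc inside the first front has a light tiling that owns all its edges. A face is an open comb with two $x$-vertices and one $z$-vertex. For a vertex $\rho$ with neighbours $x_0,\dots,x_j$, take the open comb with $z_1=\rho$ and these $x$-vertices. The remaining face is a closed comb that owns $x_jx_0$ and charges $x_0$. Lemma~\ref{lem:layer} extends this tiling up to $C_k$.

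The cycle $C'_k$ and its shortest paths to $\rho'$ lie in $\{f>k\}$, and hence above $C_k$. The same holds with the roles exchanged. So the tiled disc and its antipode are disjoint, and an annulus lies between them. The middle edge of a shortest path from $\rho$ to $\rho'$ has the form $uv'$ with $u,v\in C_k$, and $u\neq v$ because $G$ has no loops. The edges $uv'$ and $u'v$ cut the annulus into two discs. The antipodal map has no fixed point, so it exchanges them.

Tile one of these discs by Lemma~\ref{lem:disc}(a), with left path from $v$ to $u$ on $C_k$, special edge $uv'$, right path from $v'$ to $u'$ on $C'_k$, and top path $u'v$. This charges neither $v$ nor $u'$. After projecting to $S$, it therefore charges every vertex of $C_k$ at most once, and it owns all remaining edges. The proof of Lemma~\ref{lem:key} is finished. \qed

\section{Surfaces of Negative Euler Characteristic}
\label{sec:negative}

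The lower bound uses the classical fact that a string representation of a subdivided graph yields an embedding~\cite{EET}. It then counts ends of curves, as was done for order-preserving representations in~\cite{BD3}.

\begin{proof}[Proof of Theorem~\ref{thm:handles}(1)]
Let $H$ be a triangulation of $S$ in which every 3-cycle bounds a face and all degrees are at most an absolute constant $\Delta$. To obtain one, form connected sums of copies of fixed triangulations along vertex-disjoint faces, and subdivide barycentrically. If $H$ has $n$ vertices, then it has $F=2n-2\chi(S)$ faces and $3F/2$ edges.

Let $G$ have one vertex for each vertex, edge and face of $H$, and join each edge and each face to its two or three vertices. Then $G$ is bipartite and embeds in $S$. Suppose that it has a 1-string representation in a surface $S'$ with $\chi(S')=\chi(S)-\gamma$, where $\gamma\ge0$.

The curves $\bb b$ for $b\in V(H)$ are disjoint. Thicken them to disjoint closed discs $U_b$, so that every curve that crosses $\bb b$ meets $U_b$ in one transversal arc, called a \emph{rung}. The rungs are linearly ordered along $\bb b$. The curve of an edge $ab$ contains an arc from $U_a$ to $U_b$. These discs and arcs form an embedding of $H$ in $S'$.

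By Euler's formula, at least $F-\gamma$ faces of this embedding are discs. Their lengths are at least $3$ and sum to at most $3F$, so at least $F-4\gamma$ of them are triangles. These have distinct boundaries, and $H$ has only $F$ 3-cycles. Call $b$ \emph{good} if every 3-cycle through $b$ bounds such a face. At most $12\gamma$ vertices are not good. The faces around a good vertex are the same as in $S$.

The curve of a face of $H$ crosses three curves, once each. Assign the face to the vertex whose curve is crossed second. We claim that at most two faces are assigned to a good vertex $b$.

If $abc$ is assigned to $b$, then its curve contains a rung of $U_b$, continued by one arc to $U_a$ and by another to $U_c$. Each of these arcs runs inside a triangular face at $b$, and all of them are pairwise disjoint. Within a face $buv$, the arcs to $U_u$ therefore leave $U_b$ closer to the edge $bu$ than the arcs to $U_v$ do. Consequently, the arcs towards a neighbour $u$ start in an interval $I_u$ of the boundary of $U_b$, where the intervals are disjoint and ordered like the neighbours of $b$. The rung of $abc$ joins the consecutive intervals $I_a$ and $I_c$.

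Suppose that there are three such rungs, and let the middle one join $I_a$ to $I_c$. It separates the other two in $U_b$. On one of its sides, the boundary of $U_b$ meets no interval other than $I_a$ and $I_c$. The rung on that side then also belongs to the face $abc$, a contradiction. This proves the claim.

It follows that $2n-2\chi(S)=F\le 2n+12\gamma\Delta$. Hence $\gamma\ge(g-2)/(6\Delta)\ge g/(18\Delta)$. Each handle contributes $2$ to $\gamma$, so we may take $c=1/(36\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handles}(2)]
A \emph{flaw} of a tiling is an excess charge, an excess ownership, or an edge that should be owned and is not. Each flaw can be repaired with one handle. To see this, first draw the tiles and fill the separating triangles as in Section~\ref{sec:def}. An excess charge leaves a vertex with an additional curve; join it to the main curve, end to end, over a handle. For an unowned edge $uv$, draw a short curve across $\bb v$ and join it to $\bb u$ in the same way. For an excess crossing, lead one of the curves over a handle. So it suffices to tile every W-triangulation of $S$ with at most $16g$ flaws.

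Let $R$ be a W-triangulation of a surface with non-empty boundary, other than a disc. Put $\mu(R):=1-2\chi(R)\ge1$. Call a chord \emph{trivial} if it cuts off a disc. Suppose that $R$ has no trivial chord. We claim that, up to $8\mu(R)$ flaws, $R$ has a light tiling that owns exactly its interior edges. The theorem follows by making one face of $S$ a comb that owns its three edges, and applying the claim to the rest, for which $\mu=2g-1$.

We use induction on $\mu(R)$ and then on the number of faces. Call a path \emph{essential} if its lift joins two different boundary components of the universal cover.

\case{Case 1: There is no essential path of length at most $2$.}
Let $C$ be a boundary cycle, and pass to the cover whose fundamental group is generated by $C$. The neighbours of the closed lift of $C$ carry a closed walk homotopic to it, and hence a cycle homotopic to it. Choose such a cycle that cuts off a maximal annulus. By the assumption of this case, these neighbours project injectively to interior vertices of $R$. So we get a cycle $C'$ in $R$ that bounds an annulus together with $C$. Lemma~\ref{lem:layer} tiles this annulus without flaws. By maximality the rest has no trivial chord, and induction applies.

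\case{Case 2: A shortest essential path $Q$ has length at most $2$.}
Cut $R$ along $Q$, and mark the at most four copies of its edges. While there is a trivial chord, choose one that cuts off a chordless disc. The boundary of this disc contains a marked edge, since otherwise the chord would have been trivial in $R$. Tile the disc by Lemma~\ref{lem:disc}(a), with a marked special edge and with the chord as top path. Then remove the disc and mark the chord. If a whole component is a chordless disc, tile it likewise, with any other boundary edge as top path.

Every step makes one marked edge special and marks at most one new edge. So at most four marked edges never become special. At most two edges of $Q$ are owned twice. Each end of $Q$ now has two copies on the boundary, which causes at most two excess charges in total. This makes at most eight flaws.

The remaining components are not discs and have no trivial chords. Cutting raised the Euler characteristic by $1$, and if it separated $R$, then neither part was a disc. So the values of $\mu$ on the remaining components sum to at most $\mu(R)-1$, and the claim follows by induction.
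\end{proof}

\section{Conclusions and Outlook}

One crossing per edge suffices for all graphs on a surface exactly when its Euler characteristic is non-negative. Otherwise $\Theta(g)$ additional handles are needed in the worst case. The constants in Theorem~\ref{thm:handles} are far apart, and it would be interesting to know the true rate.

Our curves are topological, and we make no claim about their shape. In the plane, the 1-string theorem was followed by representations with segments and with L-shapes. Is every toroidal graph an intersection graph of segments, or of L-shapes, on a flat torus? Is every projective-planar graph an intersection graph of segments in the projective plane? By Theorem~\ref{thm:main}, these two surfaces and the Klein bottle are the only ones to which the theorem of Chalopin and Gon\c{c}alves could extend with one crossing per edge.

\end{document}
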